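\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\diag{diag}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\CC{\mathbb C}
\newcommand\EE{\mathbb E}
\newcommand\FF{\mathbb F}
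\newcommand\RR{\mathbb R}
\newcommand\fra{\mathfrak a}
\newcommand\eps{\varepsilon}
\newcommand\ov{\overline}
\newcommand\rd{\,\mathrm d}
\newcommand\rmo{\mathrm o}
\newcommand{\defeq}{\mathrel{\mathop:}=}

\begin{document}

\title[Optimal spectral enclosures]{Optimal spectral enclosures for unbounded $J$-self-adjoint block operator matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which points can belong to the spectrum of a $J$-self-adjoint block operator matrix when the spectra of the diagonal entries and a relative bound for the off-diagonal entry are prescribed. For form-bounded entries we compute this set explicitly, including the effect of every spectral gap, and obtain a necessary and sufficient condition for it to be real. We also show that in this case the closure of the quadratic numerical range contains the whole spectrum.
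\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $A$ and $D$ be self-adjoint operators in Hilbert spaces $\cH_1$ and $\cH_2$, and let $B$ be a densely defined operator from $\cH_2$ to $\cH_1$. The block operator matrix
\begin{equation}\label{M0}
  \cM_0=\begin{pmatrix} A & B\\ -B^* & D\end{pmatrix}
\end{equation}
in $\cH=\cH_1\oplus\cH_2$ becomes symmetric when it is multiplied by $J=\diag(I,-I)$. If $J\cM_0$ is essentially self-adjoint, the closure $\cM$ of $\cM_0$ is called $J$-self-adjoint. Its spectrum need not be real, and one wants to locate it from $\sigma(A)$, $\sigma(D)$ and the size of $B$; see \cite{Tr} for background.

M.~Langer and M.~Strauss \cite{LS} treated upper dominant and diagonally dominant matrices in which $A$ is bounded from below, $D$ is bounded from above and
\begin{equation}\label{ab}
  \|B^*x\|^2\le a\|x\|^2+b\langle Ax,x\rangle,\qquad x\in\dom(A),
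\end{equation}
with $a\in\RR$, $b\ge0$. Their main enclosure \cite[Theorem~4.13]{LS} places the non-real spectrum in a rectangle, which depends on $a$, $b$ and the extreme points of $\sigma(A)$ and $\sigma(D)$. Under a separation condition, called (A), it places the spectrum in two real intervals. For bounded $B$, sharp results for separated spectra were obtained in \cite{AMS,AMT}, and by \cite[Theorem~3.5]{BPT} non-real spectral points have distance at most $\|B\|$ from both $\sigma(A)$ and $\sigma(D)$. Giribet, Langer, Mart\'inez Per\'ia, Philipp and Trunk \cite{GLMPT} found, again for bounded $B$, sharp enclosures for the quadratic numerical range, and they proved that
\begin{equation}\label{gersh}
  \|B^*(A-z)^{-1}\|\ge1,\qquad z\in\sigma(\cM)\setminus\RR,
\end{equation}
together with the analogous inequality for $D$. Philipp \cite{Ph} extended \eqref{gersh} to diagonally dominant matrices with relative bounds less than one. From \eqref{gersh} one obtains enclosures by unions of discs centred in $\sigma(A)$. In general none of these enclosures is the smallest one allowed by the spectra and the bound for $B$.

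In this paper we find the smallest one. We allow arbitrary self-adjoint $A$ and $D$ and replace \eqref{ab} by
\begin{equation}\label{phibound}
  \|B^*x\|\le\|\varphi(A)^{1/2}x\|,\qquad x\in\dom(A)\subset\dom(B^*),
\end{equation}
where $\varphi\ge0$ is a continuous function of at most quadratic growth. Every $A$-bounded operator $B^*$ satisfies such an estimate. Let $\EE$ consist of $\sigma(A)$ and of those $z\in\rho(A)$ for which no closed disc or half-plane contains
\[
  \{0\}\cup\Bigl\{\frac{\varphi(t)}{t-z}:t\in\sigma(A)\Bigr\}
\]
and has positive distance from $z-\sigma(D)$. We prove that $\sigma(\cM)\subset\EE$ and that equality holds for some operator with the given data; see Theorems~\ref{th:encl} and~\ref{th:opt}. If the relative bound is less than one, then $\EE$ is even the closure of the union of the spectra obtained by keeping $A$ and $D$ fixed and letting $B$ vary over the bounded operators of rank at most two that satisfy \eqref{phibound}.

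For the bound \eqref{ab} we describe the non-real part of $\EE$ by one explicit inequality (Theorem~\ref{th:explicit}). If only the data of \cite{LS} are used, the rectangle shrinks to a region bounded by arcs of circles and of a parabola and possibly a vertical segment, and the real gap becomes optimal (Corollary~\ref{co:intervals}). Theorem~\ref{th:real} gives a necessary and sufficient condition for the spectrum to be real for all $B$ with \eqref{ab}; it applies also when $\sigma(A)$ and $\sigma(D)$ interlace. Finally, the inclusion of the spectrum in the closure of the quadratic numerical range was left open on a real interval in \cite[Proposition~4.12]{LS}. We prove it there too.

Separation by circles goes back to Wielandt's description \cite{Wi} of the possible eigenvalues of a sum of two normal matrices. It was developed further by means of the Davis--Wielandt shell; see \cite{LPS} and, for applications in control theory, \cite{ZYRQ}. The idea applies here because the second Schur complement of $\cM$ is the sum of a normal operator and a compression of a normal operator. The extremal operators $B$ come from a special case of the completion theorem in \cite{DKW,Pa}. Norm-minimal solutions of mapping problems are used in a similar way for structured pseudospectra of matrices; see, e.g.\ \cite{Ka}.

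The paper is arranged as follows. Section~\ref{sec:op} defines the operator without a dominance assumption. The enclosure is proved in Section~\ref{sec:encl} and its optimality in Section~\ref{sec:opt}. Section~\ref{sec:form} contains the explicit results for \eqref{ab}, Section~\ref{sec:qnr} deals with the quadratic numerical range, and Section~\ref{sec:ex} gives examples.

\textbf{Notation.}
All Hilbert spaces are complex and non-zero, and inner products are linear in the first argument. We write $\conv$ for the convex hull and $z=\xi+i\eta$ with real $\xi,\eta$. Discs may have radius zero. A unit vector $e$ is \emph{localised near} $t\in\sigma(A)$ if it lies in the spectral subspace of $A$ for $[t-\eps,t+\eps]$ with small $\eps>0$. Such vectors exist for every $\eps$, and $\langle f(A)e,e\rangle\to f(t)$ as $\eps\to0$ if $f$ is continuous at $t$. The same term is used for $D$.

\section{The operator and its Schur complement}\label{sec:op}

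\noindent
The following assumption is in force throughout the paper.

\begin{assumption}\label{assump}
The operators $A$ and $D$ are self-adjoint, the function $\varphi:\sigma(A)\to[0,\infty)$ is continuous, and
\[
  \ell\defeq\limsup_{t\in\sigma(A),\,|t|\to\infty}\frac{\varphi(t)}{t^2}<\infty,
\]
where $\ell\defeq0$ if $A$ is bounded.
\end{assumption}

Set $\Phi\defeq\varphi(A)^{1/2}$ and $\Sigma\defeq\{t\in\sigma(A):\varphi(t)>0\}$. Note that $\dom(A)\subset\dom(\Phi)$. If \eqref{phibound} holds, the map $\Phi x\mapsto B^*x$ extends to a contraction. Hence there is a contraction $K:\cH_2\to\cH_1$ with $B^*x=K^*\Phi x$ for $x\in\dom(A)$. We use $K$ as the parameter; formally, $B=\Phi K$.

\begin{definition}\label{def:M}
For a contraction $K:\cH_2\to\cH_1$ let $\dom(\cM_K)$ consist of all $(x,y)^T\in\dom(\Phi)\times\dom(D)$ for which there is a $u\in\cH_1$ with
\begin{equation}\label{weak}
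  \langle x,Ax'\rangle+\langle Ky,\Phi x'\rangle=\langle u,x'\rangle,\qquad x'\in\dom(A),
\end{equation}
and set $\cM_K(x,y)^T\defeq(u,-K^*\Phi x+Dy)^T$. We call $K$ \emph{admissible} if $J\cM_K$ is essentially self-adjoint, and then denote the closure of $\cM_K$ by $\cM$.
\end{definition}

For $z\in\rho(A)$ put
\[
  T(z)\defeq\Phi(A-z)^{-1},\qquad P(z)\defeq\Phi T(z),\qquad S(z)\defeq D-z+K^*P(z)K,
\]
each on its natural domain. The operator $T(z)$ is bounded, $P(z)$ is the normal operator obtained by applying the function $\varphi(t)/(t-z)$ to $A$, and $S(z)$ is the second Schur complement.

\begin{lemma}\label{le:schur}
Let $z\in\rho(A)$. We have $(x,y)^T\in\dom(\cM_K)$ and $(\cM_K-z)(x,y)^T=(u,v)^T$ if and only if $y\in\dom(S(z))$ and
\begin{equation}\label{schur}
  x=(A-z)^{-1}u-T(z)Ky,\qquad S(z)y=v+K^*T(z)u.
\end{equation}
\end{lemma}

\begin{proof}
Substitute $x'=(A-\ov z)^{-1}x''$ in \eqref{weak}, with $u+zx$ in place of $u$. Since $T(\ov z)^*=T(z)$, the result is the first equation in \eqref{schur}. Given this equation, $x\in\dom(\Phi)$ if and only if $Ky\in\dom(P(z))$, and then $\Phi x=T(z)u-P(z)Ky$. This turns $-K^*\Phi x+(D-z)y=v$ into the second equation.
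\end{proof}

\begin{proposition}\label{pr:sa}
Let $K$ be a contraction and set $[f,g]\defeq\langle Jf,g\rangle$.
\begin{enumerate}
\item $[\cM_Kf,g]=[f,\cM_Kg]$ for all $f,g\in\dom(\cM_K)$.
\item If $\varphi(t)\le C(1+|t|)$ for some $C$, then $J\cM_K$ is self-adjoint.
\item Let $K$ come from an operator $B$ with \eqref{phibound}, and define $\cM_0$ on $\dom(A)\times(\dom(B)\cap\dom(D))$. If $J\cM_0$ is essentially self-adjoint, then $K$ is admissible and $\cM=\ov{\cM_0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $f=(x,y)^T$, $g=(x',y')^T$, and let $u,u'$ be the first components of $\cM_Kf$ and $\cM_Kg$. Let $E_n$ be the spectral projection of $A$ for $[-n,n]$. Test \eqref{weak} for $f$ with $E_nx'$ and for $g$ with $E_nx$. The terms containing $A$ cancel, and as $n\to\infty$ we get
\[
  \langle u,x'\rangle-\langle x,u'\rangle=\langle Ky,\Phi x'\rangle-\langle\Phi x,Ky'\rangle.
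\]
The second components contribute the negative of this to $[\cM_Kf,g]-[f,\cM_Kg]$.

(ii) The norms $\|P(i\eta)\|$, $|\eta|\ge1$, are bounded. So for $z=i\eta$ with large $\eta$ the operators $S(z)$ and $S(\ov z)$ are bijective, and $\cM_K-z$ and $\cM_K-\ov z$ are surjective by Lemma~\ref{le:schur}. Suppose that $[\cM_Kf,g]=[f,g^*]$ for all $f\in\dom(\cM_K)$. Choose $g_0$ with $(\cM_K-\ov z)g_0=g^*-\ov zg$. By (i), $[(\cM_K-z)f,g-g_0]=0$ for all $f$. Hence $g=g_0$ and $g^*=\cM_Kg$. This proves that $J\cM_K$ is densely defined (take $g=0$) and self-adjoint.

(iii) We have $\cM_0\subset\cM_K$, and $J\cM_K$ is symmetric by (i).
\end{proof}

By (iii), our setting contains the operators in \cite[Theorem~2.4]{LS} and \cite[Theorem~4.1]{Ph} and all matrices with bounded $B$. By (ii), every contraction is admissible in the case \eqref{ab}.

\section{The spectral enclosure}\label{sec:encl}

\noindent
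In this section we introduce the set $\EE$, identify its real points and show that it contains the spectrum.

\begin{definition}\label{def:E}
For $z\in\rho(A)$ set
\[
  \Pi(z)\defeq\{0\}\cup\Bigl\{\frac{\varphi(t)}{t-z}:t\in\sigma(A)\Bigr\}.
\]
We call $z$ \emph{separated} if there is a closed disc or closed half-plane $\Delta$ with
\begin{equation}\label{sep}
  \Pi(z)\subset\Delta,\qquad d\defeq\dist\bigl(\Delta,z-\sigma(D)\bigr)>0.
\end{equation}
Let $\EE$ be the complement in $\CC$ of the set of separated points.
\end{definition}

The set $\EE$ depends only on $\sigma(A)$, $\sigma(D)$ and $\varphi$, and it increases with the two spectra. It contains $\sigma(A)\cup\sigma(D)$ and is invariant under complex conjugation.

\begin{proposition}\label{pr:realpts}
A point $\lambda\in\RR\setminus(\sigma(A)\cup\sigma(D))$ belongs to $\EE$ if and only if
\begin{equation}\label{realpts}
  \sup_{t\in\sigma(A)}\frac{\varphi(t)}{(t-\lambda)(\lambda-s)}\ge1\qquad\text{for some }s\in\sigma(D).
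\end{equation}
\end{proposition}

\begin{proof}
The closed convex hull $I$ of $\Pi(\lambda)$ is a real interval containing $0$, and every $\Delta$ in \eqref{sep} contains $I$. If $I\ne\RR$, there is a disc or half-plane, symmetric about $\RR$, that contains $I$ and has the same distance as $I$ from every real point. Hence $\lambda\in\EE$ if and only if $I$ has distance zero from the closed set $\lambda-\sigma(D)$. As $I$ is a closed interval, this means that $\lambda-s\in I$ for some $s\in\sigma(D)$, which is \eqref{realpts}.
\end{proof}

\begin{theorem}\label{th:encl}
For every admissible $K$ we have $\sigma(\cM)\subset\EE$. If $z$ and $d$ are as in \eqref{sep}, then
\begin{equation}\label{resolvent}
  \|(\cM-z)^{-1}\|\le\frac1{\dist(z,\sigma(A))}+\frac{1+\|T(z)\|^2}{d}\,.
\end{equation}
\end{theorem}

\begin{proof}
Let \eqref{sep} hold. We first show that
\begin{equation}\label{Slower}
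  \|S(z)y\|\ge d\|y\|,\qquad y\in\dom(S(z)).
\end{equation}
Write $P=P(z)$ and $h=Ky$. Suppose that $\Delta=\{w:|w-c|\le r\}$. Then $|c|\le r$ and $\|(P-c)h\|\le r\|h\|$, so that
\begin{align*}
  \|K^*Ph-cy\|^2&\le\|Ph\|^2-2\Re\bigl(\ov c\langle Ph,h\rangle\bigr)+|c|^2\|y\|^2\\
  &=\|(P-c)h\|^2+|c|^2\bigl(\|y\|^2-\|h\|^2\bigr)\le r^2\|y\|^2.
\end{align*}
On the other hand, $\|(z-D-c)y\|\ge(r+d)\|y\|$. This gives \eqref{Slower}. Now suppose that $\Delta=\{w:\Re(\ov cw)\le\gamma\}$ with $|c|=1$. Then $\gamma\ge0$ and
\[
  \Re\bigl(\ov c\langle Ph,h\rangle\bigr)\le\gamma\|h\|^2\le\gamma\|y\|^2,\qquad
  \Re\bigl(\ov c\langle(z-D)y,y\rangle\bigr)\ge(\gamma+d)\|y\|^2.
\]
Hence $|\langle S(z)y,y\rangle|\ge d\|y\|^2$, and \eqref{Slower} follows again.

Let $(\cM_K-z)(x,y)^T=(u,v)^T$ and $\tau\defeq(1+\|T(z)\|^2)^{1/2}$. By \eqref{schur} and \eqref{Slower},
\[
  \|y\|\le\frac\tau d\|(u,v)^T\|,\qquad\|(x,y)^T\|\le\|(A-z)^{-1}u\|+\tau\|y\|.
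\]
Thus $\|f\|\le C\|(\cM-z)f\|$ on $\dom(\cM)$, where $C$ is the right-hand side of \eqref{resolvent}. The same holds for $\ov z$. Since $(\cM-z)^*=J(\cM-\ov z)J$, the range of $\cM-z$ is closed and dense, and so $z\in\rho(\cM)$.
\end{proof}

\begin{remark}\label{re:known}
For $\eta\ne0$ the set $z-\sigma(D)$ lies on the line $\Im w=\eta$, and
\[
  \Im\frac{\varphi(t)}{t-z}=\eta\,\frac{\varphi(t)}{|t-z|^2}\,.
\]
Hence a horizontal half-plane satisfies \eqref{sep} if and only if $\sup_t\varphi(t)/|t-z|^2<1$. Taking $\varphi(t)=\|B^*(A-z)^{-1}\|^2|t-z|^2$ we recover \eqref{gersh}. For a fixed $\varphi$ with $\ell<1$ we recover the enclosure of the non-real spectrum by the discs $|z-t|^2\le\varphi(t)$, $t\in\sigma(A)$, from \cite{GLMPT,Ph}. These results therefore correspond to using horizontal half-planes only.

If $B$ is also bounded relative to $D$, one can exchange the two components and intersect the two sets $\EE$. Each of them is optimal for its own bound. We do not claim that the intersection is optimal for both bounds together.
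\end{remark}

\section{Optimality}\label{sec:opt}

\noindent
Let $\cK_2$ be the set of contractions of rank at most two whose range lies in a spectral subspace of $A$ for a bounded set. For $K\in\cK_2$ the operator $B=\Phi K$ is bounded and satisfies \eqref{phibound}, and $\cM_K$ is the matrix \eqref{M0} on $\dom(A)\times\dom(D)$. We show that these operators already exhaust $\EE$. The first lemma is a special case of the results in \cite{DKW,Pa}; we include the short proof.

\begin{lemma}\label{le:parrott}
Let $y,k\in\cH_2$ and $g,h\in\cH_1$ satisfy $y\ne0$, $g\ne0$ and
\[
  \|h\|\le\|y\|,\qquad\|k\|\le\|g\|,\qquad\langle h,g\rangle=\langle y,k\rangle.
\]
Then there is a contraction $K$ with range in the span of $g$ and $h$ such that $Ky=h$ and $K^*g=k$.
\end{lemma}

\begin{proof}
We may assume that $\|y\|=\|g\|=1$. Set $\omega\defeq\langle h,g\rangle$ and $r\defeq(1-|\omega|^2)^{1/2}$. Then $h=\omega g+rh_1$ and $k=\ov\omega y+rk_1$ with $h_1\perp g$, $k_1\perp y$ and $\|h_1\|,\|k_1\|\le1$; if $r=0$, take $h_1=0$, $k_1=0$. The maps $V(c_1,c_2)^T\defeq c_1g+c_2h_1$ and $W(c_1,c_2)^T\defeq c_1y+c_2k_1$ are contractions on $\CC^2$. The operator
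\[
  K\defeq V\begin{pmatrix}\omega&r\\ r&-\ov\omega\end{pmatrix}W^*
\]
has the required properties, since the middle factor is unitary.
\end{proof}

The non-real points are governed by a moment problem.

\begin{definition}\label{def:F}
Let $\FF$ be the set of $z\in\CC\setminus\RR$ for which there exist finitely supported probability measures $\mu$ on $\Sigma$ and $\nu$ on $\sigma(D)$ such that
\begin{gather}
  \int t\rd\mu(t)+\int s\rd\nu(s)=2\Re z,\label{mom0}\\
  \int\frac{|t-z|^2}{\varphi(t)}\rd\mu(t)\le1,\qquad
  \int|s-z|^2\rd\nu(s)\le\int\varphi(t)\rd\mu(t).\label{mom1}
\end{gather}
\end{definition}

\begin{lemma}\label{le:Feig}
Every $z\in\FF$ is a limit of eigenvalues of operators $\cM_K$ with $K\in\cK_2$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $\eta>0$. Let $0<\eta'<\eta$. Both inequalities in \eqref{mom1} are strict at $\xi+i\eta'$. Let $\mu$ have masses $m_j$ at the distinct points $t_j$, and set $x\defeq\sum_j\sqrt{m_j}\,e_j$ with $e_j$ localised near $t_j$. Construct $y$ from $\nu$ in the same way, and put
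\[
  \zeta\defeq\tfrac12\bigl(\langle Ax,x\rangle+\langle Dy,y\rangle\bigr)+i\eta'.
\]
If the localisation is fine enough, then $x$ and $y$ are unit vectors, $x$ lies in the spectral subspace for a compact subset of $\Sigma$, and $\zeta$ is as close to $\xi+i\eta'$ as we wish. Moreover, the vectors
\[
  h\defeq-\Phi^{-1}(A-\zeta)x,\qquad g\defeq\Phi x,\qquad k\defeq(D-\zeta)y
\]
then satisfy $\|h\|\le1$ and $\|k\|\le\|g\|$; here $\Phi$ is inverted on that spectral subspace. Also,
\[
  \langle h,g\rangle=\zeta-\langle Ax,x\rangle=\langle Dy,y\rangle-\ov\zeta=\langle y,k\rangle.
\]
Lemma~\ref{le:parrott} yields $K\in\cK_2$ with $Ky=h$ and $K^*g=k$, which means that $(\cM_K-\zeta)(x,y)^T=0$. Finally, let $\eta'\to\eta$.
\end{proof}

\begin{lemma}\label{le:EF}
If $\ell<1$, then $\EE\setminus\RR\subset\ov\FF$.
\end{lemma}

\begin{proof}
Let $z\in\EE$ with $\eta>0$.

\emph{Step 1.} Consider the following convex subsets of $\CC\times\RR$:
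\begin{align*}
  C_1&\defeq\conv\bigl\{(w,r):w\in\Pi(z),\ r\le|w|^2\bigr\},\\
  C_2&\defeq\conv\bigl\{(w,r):w\in z-\sigma(D),\ r\ge|w|^2\bigr\}.
\end{align*}
Suppose that they have positive distance. Then there is an affine function $L(w,r)=\theta r+\Re(\ov cw)-\gamma$ with $L\le0$ on $C_1$ and $L\ge1$ on $C_2$. Necessarily $\theta\ge0$, and $\Delta=\{w:L(w,|w|^2)\le0\}$ is a disc or half-plane that satisfies \eqref{sep}. This contradicts $z\in\EE$.

Hence there are finitely supported measures $m_n$ on $\Sigma$ of mass at most one and finitely supported probability measures $\nu_n$ on $\sigma(D)$ such that
\begin{gather}
  \int\frac{\varphi(t)}{t-z}\rd m_n-\int(z-s)\rd\nu_n\to0,\label{first}\\
  \int|s-z|^2\rd\nu_n\le\int\frac{\varphi(t)^2}{|t-z|^2}\rd m_n+\rmo(1).\notag
\end{gather}
Set $\mathrm d\mu_n\defeq\varphi(t)|t-z|^{-2}\rd m_n$. The imaginary part of \eqref{first} shows that $\mu_n(\Sigma)\to1$. Define three functionals, which are linear in the pair $(\mu,\nu)$:
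\begin{align*}
  G_0&\defeq\int(t-\xi)\rd\mu+\int(s-\xi)\rd\nu,\\
  G_1&\defeq\int\frac{|t-z|^2}{\varphi(t)}\rd\mu-\int\mathrm d\nu,\qquad
  G_2\defeq\int|s-z|^2\rd\nu-\int\varphi(t)\rd\mu.
\end{align*}
Along $(\mu_n,\nu_n)$ we have
\begin{equation}\label{G}
  G_0\to0,\qquad\limsup G_1\le0,\qquad\limsup G_2\le0.
\end{equation}

\emph{Step 2.} The relations \eqref{G} survive if we add masses tending to zero at fixed points, or multiply both measures by a common factor tending to one. So we can first make the masses of $\mu_n$ and $\nu_n$ equal and then make both equal to one.

Put $\eps_n\defeq\frac12G_0(\mu_n,\nu_n)$. We can also arrange that
\begin{equation}\label{epsn}
  \eps_n\int(s-\xi)\rd\nu_n\to0.
\end{equation}
Indeed, suppose that $t+s-2\xi$ takes both signs on $\Sigma\times\sigma(D)$. Then a convex combination of $(\mu_n,\nu_n)$ with one of two fixed pairs of point masses, with weight tending to zero, makes $\eps_n=0$. Otherwise $\Sigma$ and $\sigma(D)$ are both bounded from below or both bounded from above. In this case $G_0\to0$ forces the means of $\nu_n$ to be bounded, and \eqref{epsn} holds again.

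\emph{Step 3.} Fix $0<\eta'<\eta$ and set $\kappa\defeq\eta^2-\eta'^2$ and $z_n\defeq\xi+\eps_n+i\eta'$. Then \eqref{mom0} holds for $z_n,\mu_n,\nu_n$. For real $r$,
\[
  |r-z_n|^2=|r-z|^2-\kappa+\eps_n^2-2\eps_n(r-\xi).
\]
By \eqref{G} and \eqref{epsn}, the second inequality in \eqref{mom1} holds at $z_n$ for large $n$. Further, $|\eps_n^2-2\eps_n(t-\xi)|\le\rmo(1)|t-z|^2$ uniformly in $t$, and hence
\[
  \int\frac{|t-z_n|^2}{\varphi(t)}\rd\mu_n\le1+\rmo(1)-\kappa\int\frac{\mathrm d\mu_n}{\varphi}\,.
\]
Since $\ell<1$, there are $\vartheta\in(0,1)$ and $C>0$ with $\varphi(t)\le\vartheta|t-z|^2+C$ on $\sigma(A)$. Dividing by $\varphi$ and integrating we obtain $C\int\varphi^{-1}\rd\mu_n\ge1-\vartheta-\rmo(1)$. Thus the first inequality in \eqref{mom1} also holds at $z_n$ for large $n$. It follows that $\xi+i\eta'\in\ov\FF$, and we let $\eta'\to\eta$.
\end{proof}

Next we treat the real points.

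\begin{lemma}\label{le:realeig}
Every $\lambda\in(\EE\cap\RR)\setminus(\sigma(A)\cup\sigma(D))$ is a limit of eigenvalues of operators $\cM_K$ with $K\in\cK_2$.
\end{lemma}

\begin{proof}
Let $s$ be as in \eqref{realpts}, set $R_t(\zeta)\defeq\varphi(t)/\bigl((t-\zeta)(\zeta-s)\bigr)$, and let $0<\eps<\dist(\lambda,\sigma(A)\cup\sigma(D))$. If $R_t(\lambda)>0$, then $R_t(\lambda\pm\eps)>0$ and
\[
  R_t(\lambda+\eps)R_t(\lambda-\eps)\ge R_t(\lambda)^2\,\frac{(\lambda-s)^2}{(\lambda-s)^2-\eps^2}\,.
\]
By \eqref{realpts} there are therefore $t\in\sigma(A)$ and $\zeta\in\{\lambda-\eps,\lambda+\eps\}$ with $R_t(\zeta)>1$. Choose $e$ localised near $t$ and $f$ localised near $s$ such that
\[
  \kappa\defeq\langle P(\zeta)e,e\rangle\langle(\zeta-D)^{-1}f,f\rangle>1.
\]
For $K\defeq\kappa^{-1/2}\langle\cdot\,,f\rangle e$ and $y\defeq(\zeta-D)^{-1}f$ we have $K^*P(\zeta)Ky=f$, i.e.\ $S(\zeta)y=0$. By Lemma~\ref{le:schur}, $\zeta$ is an eigenvalue of $\cM_K$.
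\end{proof}

When $\ell\ge1$ we construct approximate eigenvectors instead.

\begin{lemma}\label{le:large}
Let $\ell\ge1$, $z\in\EE\cap\rho(A)$ and $\eps>0$. Then there are $K\in\cK_2$ and $f\ne0$ with $\|(\cM_K-z)f\|\le2\eps\|f\|$.
\end{lemma}

\begin{proof}
Write $P=P(z)$. No half-plane satisfies \eqref{sep}, so the convex hulls of $\Pi(z)$ and $z-\sigma(D)$ have distance zero. Using localised vectors we find a unit vector $y\in\dom(D)$ and a vector $h_0$ in a spectral subspace of $A$ for a bounded set such that $\|h_0\|<1$ and
\[
  \bigl|\langle Ph_0,h_0\rangle+\langle(D-z)y,y\rangle\bigr|<\eps.
\]
Since $\ell>0$, we can choose $e$ localised near a distant point of $\sigma(A)$ so that $N\defeq|\langle Pe,e\rangle|$ is arbitrarily large. Put
\begin{gather*}
  h\defeq h_0+(\eps/N)^{1/2}e,\qquad g\defeq Ph,\\
  \omega\defeq\langle Ph,h\rangle+\langle(D-z)y,y\rangle,\qquad k\defeq(z-D)y+\omega y.
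\end{gather*}
Then $|\omega|<2\eps$, $\|g\|^2\ge\eps N$ and $\langle h,g\rangle=\langle y,k\rangle$. For large $N$ we also have $\|h\|\le1$ and $\|k\|\le\|g\|$. The contraction $K$ from Lemma~\ref{le:parrott} lies in $\cK_2$ and satisfies $S(z)y=\omega y$. By Lemma~\ref{le:schur} we can take $f=(-T(z)h,y)^T$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:opt}
Suppose that Assumption~{\rm\ref{assump}} holds.
\begin{enumerate}
\item If $A$ and $D$ are replaced by the orthogonal sums of countably many copies of themselves, then there is an admissible contraction for which $\sigma(\cM)=\EE$. Thus $\EE$ is closed, and it is the smallest spectral enclosure that depends only on $\sigma(A)$, $\sigma(D)$ and $\varphi$.
\item If $\ell<1$, then, for the given operators $A$ and $D$,
\[
  \EE=\ov{\bigcup_{K\in\cK_2}\sigma(\cM_K)}\qquad\text{and}\qquad\FF\subset\EE\setminus\RR\subset\ov\FF.
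\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\EE'$ be the set of those $z$ for which the infimum of $\|(\cM_K-z)f\|$ over all $K\in\cK_2$ and all unit vectors $f\in\dom(\cM_K)$ is zero. The choice $K=0$ shows that $\sigma(A)\cup\sigma(D)\subset\EE'$. Hence $\EE\subset\ov{\EE'}$, by Lemmas~\ref{le:Feig}--\ref{le:realeig} if $\ell<1$ and by Lemma~\ref{le:large} if $\ell\ge1$.

Choose a sequence $(K_j)$ in $\cK_2$ along which the infimum is zero for every point of a countable dense subset of $\EE'$, and let $K\defeq\bigoplus_jK_j$. The symmetric operator $J\cM_K$ extends the algebraic sum of the self-adjoint operators $J\cM_{K_j}$, and this sum is essentially self-adjoint. So $K$ is admissible and $\cM=\bigoplus_j\cM_{K_j}$. Together with Theorem~\ref{th:encl} this gives $\EE\subset\ov{\EE'}\subset\sigma(\cM)\subset\EE$.

(ii) This follows from Lemmas~\ref{le:Feig}--\ref{le:realeig}, Theorem~\ref{th:encl} and the closedness of $\EE$.
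\end{proof}

\begin{remark}
Part (ii) can fail for $\ell=1$. Let $\sigma(A)=[1,\infty)$, $\sigma(D)=(-\infty,-1]$ and $\varphi(t)=t^2$. Since $t^2/(t-z)-(z+t)\to0$ as $t\to\infty$, we have $\EE=\CC$. For $K\in\cK_2$, a non-real spectral point $z$ is an eigenvalue, and the imaginary part of $\langle S(z)y,y\rangle=0$ gives $\|T(z)Ky\|=\|y\|\ne0$. This is impossible if $\Re z<0$, because then $t<|t-z|$ on $\sigma(A)$.
\end{remark}

\section{Form-bounded entries}\label{sec:form}

\noindent
From now on let $\varphi(t)=a+bt$ with $b\ge0$ and $\varphi\ge0$ on $\sigma(A)$. Then \eqref{phibound} is the bound \eqref{ab}, $\ell=0$, and every contraction is admissible. The real points of $\EE$ are given by Proposition~\ref{pr:realpts}.

For $\alpha\in\conv\Sigma$ let $\alpha'\le\alpha\le\alpha''$ be the nearest points of $\Sigma$ on either side. For $\delta\in\conv\sigma(D)$ define $\delta',\delta''\in\sigma(D)$ in the same way. The functions
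\[
  \gamma_A(\alpha)\defeq\frac{(\alpha-\alpha')(\alpha''-\alpha)}{(a+b\alpha')(a+b\alpha'')}\,,\qquad
  \gamma_D(\delta)\defeq(\delta-\delta')(\delta''-\delta)
\]
are continuous on $\conv\Sigma$ and $\conv\sigma(D)$, respectively, and vanish outside the spectral gaps.

\begin{theorem}\label{th:explicit}
We have $\EE\setminus\RR=\FF$. A non-real $z$ belongs to this set if and only if there are $\alpha\in\conv\Sigma$ and $\delta\in\conv\sigma(D)$ with $\alpha+\delta=2\Re z$ and
\begin{equation}\label{explicit}
  |z-\alpha|^2+\max\bigl\{|a+bz|^2\gamma_A(\alpha),\,\gamma_D(\delta)\bigr\}\le a+b\alpha.
\end{equation}
\end{theorem}

\begin{proof}
Let $f$ be convex on $\conv\Sigma$. Among the probability measures on $\Sigma$ with mean $\alpha$, the integral of $f$ is smallest for the one supported on $\{\alpha',\alpha''\}$. For $\alpha\in\Sigma$ this is Jensen's inequality; otherwise it holds because the line through the points of the graph over $\alpha'$ and $\alpha''$ lies below the graph outside the gap. The minimum equals
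\[
  f(\alpha)+(\alpha-\alpha')(\alpha''-\alpha)f[\alpha',\alpha,\alpha''],
\]
where the last factor is the second divided difference.

Take $f(t)=|t-z|^2/\varphi(t)$. If $b>0$, then $f$ differs from $|a+bz|^2/(b^2\varphi(t))$ by an affine function. Hence $f$ is convex and
\[
  f[\alpha',\alpha,\alpha'']=\frac{|a+bz|^2}{\varphi(\alpha')\varphi(\alpha)\varphi(\alpha'')}\,;
\]
this is also true for $b=0$. So the minimum of the first integral in \eqref{mom1} is $\bigl(|z-\alpha|^2+|a+bz|^2\gamma_A(\alpha)\bigr)/\varphi(\alpha)$. In the same way, the minimum of $\int|s-z|^2\rd\nu$ over the measures with mean $\delta$ is $|z-\delta|^2+\gamma_D(\delta)$. Since $\int\varphi\rd\mu=\varphi(\alpha)$, and since $|z-\delta|=|z-\alpha|$ by \eqref{mom0}, the set $\FF$ is described by \eqref{explicit}.

By Theorem~\ref{th:opt}\,(ii) it remains to show that $\FF$ is closed in $\CC\setminus\RR$. Let $z_n\in\FF$ converge to $z\notin\RR$, and let $\alpha_n,\delta_n$ be corresponding numbers. The inequality $|z_n-\alpha_n|^2\le a+b\alpha_n$ shows that they are bounded, so we may assume that they converge to $\alpha$ and $\delta$. Then $\delta\in\conv\sigma(D)$. Moreover, $\varphi(\alpha)\ge\eta^2>0$, which implies that $\alpha\in\conv\Sigma$. Now \eqref{explicit} follows by continuity.
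\end{proof}

The next corollary is the optimal form of \cite[Theorem~4.13]{LS}, as it uses the same data.

\begin{corollary}\label{co:intervals}
Let $A$ be bounded from below and $D$ from above. Set $\alpha_-\defeq\min\sigma(A)$, $\delta_+\defeq\max\sigma(D)$, $\delta_-\defeq\inf\sigma(D)\ge-\infty$ and
\begin{align*}
  \tau(\xi)&\defeq\min\Bigl\{\xi-\delta_-,\,\max\Bigl\{\frac b2,\,\alpha_--\xi,\,\xi-\delta_+\Bigr\}\Bigr\},\\
  G&\defeq\bigl\{\lambda\in\RR:\delta_++b<\lambda<\alpha_-,\ (\alpha_--\lambda)(\lambda-\delta_+)>a+b\alpha_-\bigr\}.
\end{align*}
Then
\begin{align*}
  \sigma(\cM)\cap\RR&\subset\bigl\{\lambda\in\RR:\lambda\ge\min\{\alpha_-,\delta_-\}\bigr\}\setminus G,\\
  \sigma(\cM)\setminus\RR&\subset\Bigl\{\xi+i\eta:\xi\ge\frac{\alpha_-+\delta_-}2,\ 0<\eta^2\le a+b\xi+b\tau(\xi)-\tau(\xi)^2\Bigr\}.
\end{align*}
Both inclusions are equalities for some operator with the same $a,b,\alpha_-,\delta_\pm$.
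\end{corollary}

\begin{proof}
By Theorems~\ref{th:encl} and~\ref{th:opt} and the monotonicity of $\EE$, it suffices to compute $\EE$ for $\sigma(A)=[\alpha_-,\infty)$ and $\sigma(D)=[\delta_-,\delta_+]\cap\RR$. Then $\gamma_A$ and $\gamma_D$ vanish. With $\alpha=\xi+\tau$ and $\delta=\xi-\tau$, Theorem~\ref{th:explicit} requires
\[
  \eta^2\le a+b\xi+b\tau-\tau^2,\qquad\max\{\alpha_--\xi,\xi-\delta_+\}\le\tau\le\xi-\delta_-.
\]
The range for $\tau$ is non-empty if and only if $2\xi\ge\alpha_-+\delta_-$, and its point closest to $b/2$ is $\tau(\xi)$. For real $\lambda<\min\{\alpha_-,\delta_-\}$ the quotient in \eqref{realpts} is non-positive. For $\delta_+<\lambda<\alpha_-$ the best choice is $s=\delta_+$, and the supremum equals
\[
  \frac1{\lambda-\delta_+}\max\Bigl\{b,\frac{a+b\alpha_-}{\alpha_--\lambda}\Bigr\}.
\]
All other real points lie in $\sigma(A)\cup\sigma(D)$.
\end{proof}

For $b=0$ and bounded entries compare \cite[Proposition~3.1]{GLMPT}. The right endpoint of $G$ occurs as a lower bound for eigenvalues in \cite[Corollary~6.1]{LS}.

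We return to arbitrary spectra and decide when $\EE$ is real.

\begin{theorem}\label{th:real}
The spectrum of $\cM_K$ is real for every contraction $K$ if and only if the inequality
\begin{equation}\label{realcond}
  (t-s)^2\ge4(a+bt)
\end{equation}
holds in both of the following cases:
\begin{enumerate}
\item $s\in\sigma(D)$ and $t\in\Sigma$;
\item $s\in\sigma(D)$, $a+bs<0$ and $t\in\conv\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems~\ref{th:encl}, \ref{th:opt} and~\ref{th:explicit}, all these spectra are real if and only if $\FF=\varnothing$. We may assume that $\Sigma\ne\varnothing$. If $b>0$, a translation and a scaling reduce the problem to $a=0$, $b=1$, and we use this normalisation. Let $I_s$ be the open interval of those $t\in\RR$ for which \eqref{realcond} fails. For $a=0$, $b=1$ it is empty if $s\le-1$, and otherwise
\begin{equation}\label{Is}
  I_s=\bigl((1-v)^2,(1+v)^2\bigr),\qquad v\defeq\sqrt{s+1}.
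\end{equation}

\emph{Necessity.} If $s\in\sigma(D)$ and $t\in\Sigma\cap I_s$, then \eqref{explicit} holds with $\alpha=t$, $\delta=s$ and $z=\frac12(t+s)+i\eta$ for small $\eta$. Now let (i) hold and (ii) fail for some $s$. Then $b>0$, $-1<s<0$, and $I_s$ lies in a gap of $\Sigma$. Since $s^2<-s$, we have $-s\in I_s\subset\conv\Sigma$. For $\alpha=-s$, $\delta=s$ and $z=i\eta$, inequality \eqref{explicit} reads $s^2+\eta^2+\eta^2\gamma_A(-s)\le-s$, which is true for small $\eta$.

\emph{Sufficiency.} Assume (i) and (ii). Suppose that $z\in\FF$, with measures $\mu,\nu$ whose means are $\alpha,\delta$. The first inequality in \eqref{mom1} gives a $t\in\Sigma$ with $(t-\xi)^2<\varphi(t)$. The second one gives
\begin{equation}\label{var}
  \int(s-\xi)^2\rd\nu<\varphi(\alpha)=\int\varphi(2\xi-s)\rd\nu.
\end{equation}
Hence there is an $s\in\sigma(D)$ with $(s-\xi)^2<\varphi(2\xi-s)$, i.e.\ $(s+b-\xi)^2<\varphi(s)+b^2$. If $b=0$, then $|t-s|<2\sqrt a$, which contradicts (i).

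Let $a=0$, $b=1$, and set $u\defeq\sqrt t>0$, $v\defeq\sqrt{s+1}>0$. We have $|u^2-\xi|<u$ and $|v^2-\xi|<v$, so $|u^2-v^2|<u+v$ and thus $|u-v|<1$. Since $t\notin I_s$, it follows from \eqref{Is} that $u\le1-v$. In particular $s<0$, and $t$ lies to the left of $I_s$. By (ii), all of $\Sigma$ lies to the left of $I_s$, and so $\max\Sigma<1$.

We claim that $\alpha\notin I_{s'}$ for every $s'\in\sigma(D)$. For $s'<0$ this is (ii). For $s'\ge0$ the right endpoint of $I_{s'}$ is at least $4$, so $\alpha\in I_{s'}$ would imply $\max\Sigma\in I_{s'}$, contrary to (i). Integrating $4\alpha\le(\alpha-s')^2$ and using $\alpha-\delta=2(\xi-\delta)$ we obtain
\[
  4\alpha\le4(\xi-\delta)^2+\int(s'-\delta)^2\rd\nu(s')\le4\int(s'-\xi)^2\rd\nu(s').
\]
This contradicts \eqref{var}.
\end{proof}

\begin{remark}
For $b=0$ the criterion becomes $\dist(\sigma(A),\sigma(D))\ge2\sqrt a$, in agreement with \cite{AMS,AMT,BPT}. If the spectra are the intervals in the proof of Corollary~\ref{co:intervals} and $\varphi\not\equiv0$, it becomes condition (A) of \cite{LS}, which is therefore best possible for those data. Case (ii) cannot be omitted; see Example~\ref{ex:three}.
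\end{remark}

\section{The quadratic numerical range}\label{sec:qnr}

\noindent
Let $A$ be bounded from below with closed form $\fra$, let $\varphi(t)=a+bt$, and write $B^*=K^*\Phi$ on $\dom(\fra)$. The \emph{quadratic numerical range} $W^2(\cM)$, introduced in \cite{LT}, is the set of eigenvalues of the matrices
\[
  \cM_{x,y}\defeq\begin{pmatrix}\fra[x]&\langle y,B^*x\rangle\\-\langle B^*x,y\rangle&\langle Dy,y\rangle\end{pmatrix}
\]
with unit vectors $x\in\dom(\fra)$, $y\in\dom(D)$. Other non-zero vectors are normalised first. In \cite{LS} the vector $y$ runs through the form domain of $D$, which can only enlarge the set. The next proposition removes the exceptional interval from \cite[Proposition~4.12]{LS}; its proof refines the argument with approximate eigenvectors given there.

\begin{proposition}\label{pr:qnr}
For every contraction $K$ we have $\sigma(\cM)\subset\ov{W^2(\cM)}$.
\end{proposition}

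\begin{proof}
If $z\in\sigma(\cM)$, then $z$ or $\ov z$ is an approximate eigenvalue. Since $W^2(\cM)$ is invariant under conjugation, we may assume that $(\cM-z)(x_n,y_n)^T=(u_n,v_n)^T\to0$ with $\|x_n\|^2+\|y_n\|^2=1$. By \eqref{schur}, $x_n\in\dom(\fra)$, and by \eqref{weak},
\begin{equation}\label{formeq}
  (\fra-z)[x_n,x]+\langle y_n,B^*x\rangle=\langle u_n,x\rangle,\qquad x\in\dom(\fra).
\end{equation}
Set $X_n\defeq(\fra-z)[x_n]$, $Y_n\defeq\langle(D-z)y_n,y_n\rangle$ and $\beta_n\defeq\langle y_n,B^*x_n\rangle$. Then $X_n+\beta_n\to0$ and $Y_n-\ov{\beta_n}\to0$. As $|\beta_n|^2\le a\|x_n\|^2+b\fra[x_n]$, these sequences are bounded. Passing to a subsequence we have $\beta_n\to\beta$ and $\|x_n\|^2\to\theta$. The polynomials
\[
  q_n(\omega)\defeq\bigl(X_n-\omega\|x_n\|^2\bigr)\bigl(Y_n-\omega\|y_n\|^2\bigr)+|\beta_n|^2
\]
converge to $q(\omega)=\theta(1-\theta)\omega^2+\bigl((1-\theta)\beta-\theta\ov\beta\bigr)\omega$.

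If $\beta\ne0$ or $0<\theta<1$, then $q\not\equiv0$, and $x_n,y_n\ne0$ for large $n$. Hurwitz's theorem gives zeros $\omega_n\to0$ of $q_n$, and $z+\omega_n$ is an eigenvalue of $\cM_{x_n,y_n}$.

If $\beta=0$ and $\theta=0$, then $x_n\to0$ in the form norm and $\langle Dy_n,y_n\rangle\to z$. For a fixed unit vector $x\in\dom(\fra)$, \eqref{formeq} yields $\langle y_n,B^*x\rangle\to0$. So $\cM_{x,y_n}$ tends to a diagonal matrix with eigenvalue $z$.

If $\beta=0$ and $\theta=1$, then $\fra[x_n]\to z$. For a fixed unit vector $y\in\dom(D)$ we have $\langle B^*x_n,y\rangle=\langle y_n,(D-\ov z)y\rangle-\langle v_n,y\rangle\to0$, and we conclude in the same way with $\cM_{x_n,y}$.
\end{proof}

\section{Examples}\label{sec:ex}

\noindent
We first compare $\EE$ with the earlier enclosures.

\begin{example}
Let $a=0$, $b=1$, $D=0$ and $\sigma(A)=[\alpha_-,\infty)$. For $\alpha_-=0$ the non-real part of $\EE$ is that of the disc $|z-1|\le1$. The enclosure in \cite{LS} is the square $0\le\xi\le2$, $|\eta|\le1$, and the discs in Remark~\ref{re:known} fill the unbounded region $\eta^2\le\xi+\frac14$. For $\alpha_-=\frac92$ the spectrum is real, and the optimal gap is $(\frac32,3)$, whereas \cite[Theorem~4.13]{LS} gives $(2,\frac52)$.
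\end{example}

\begin{example}
Theorem~\ref{th:explicit} is new for bounded $B$ as well. Let $b=0$, so that $\|B\|^2\le a$, and let $\sigma(A)=\sigma(D)=\{-1,2\}$. For $z=i\eta$ we have $\delta=-\alpha$, and \eqref{explicit} reads $\eta^2+2+|\alpha|\le a$. So the optimal bound on the imaginary axis is $\eta^2\le a-2$. The discs in \cite{BPT,Ph} give $\eta^2\le a-1$, and \cite{LS} gives $\eta^2\le a$.
\end{example}

The next example shows that reality cannot be tested on $2\times2$ matrices alone.

\begin{example}\label{ex:three}
Let $a=0$, $b=4$, $A=\diag(1,9)$ and $D=-3$. Case (i) of Theorem~\ref{th:real} holds, with equality, but case (ii) fails. The entry $B=(\sqrt2,3\sqrt2)^T$ satisfies \eqref{ab}, and the characteristic polynomial of $\cM$ is $z^3-7z^2-z-9$. It has only one real zero.
\end{example}

Our last example is of the type considered in \cite[Example~8.2]{LS}.

\begin{example}
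Let $\cH_1=\cH_2=L^2(0,1)$, let $Af=-f''$ with Dirichlet conditions, let $B^*f=\ov vf'$ with $v\in L^\infty(0,1)$, and let $D$ be multiplication by a measurable, possibly unbounded function $u\ge0$. Then \eqref{ab} holds with $a=0$ and $b=\|v\|_\infty^2$, and $\sigma(A)=\{n^2\pi^2:n\ge1\}$. By Theorem~\ref{th:real} and \eqref{Is}, the spectrum of $\cM$ is real if
\begin{equation}\label{excond}
  \bigl|\sqrt{u+b}-n\pi\bigr|\ge\sqrt b\qquad\text{a.e., for all }n\ge1.
\end{equation}
With these $a$ and $b$, condition (A) of \cite{LS} requires $\sqrt{u+b}\le\pi-\sqrt b$, so that $\sigma(D)$ must lie below $\sigma(A)$. In contrast, if $b\le\pi^2/4$, then \eqref{excond} allows $u$ to take values in every gap of $\sigma(A)$.

For constant $u$ and $v$, condition \eqref{excond} is also necessary. Indeed, the span of $(\sin(n\pi\,\cdot),0)^T$ and $(0,\cos(n\pi\,\cdot))^T$ is invariant under $\cM$, and the eigenvalues in it are real if and only if $(n^2\pi^2-u)^2\ge4bn^2\pi^2$.
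\end{example}

\end{document}
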